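\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Twisted Moments of Dedekind Zeta Functions]{Sharp Bounds for Twisted Moments of Dedekind Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalised Riemann Hypothesis, we find the order of magnitude of all positive shifted moments of products of Dedekind zeta functions, twisted by an arbitrary Dirichlet polynomial of length $T^\theta$, for every $\theta<1$. The estimate is uniform when the shifts and root discriminants are at most a power of $T$, and it is an asymptotic formula when the exponents tend to zero. The ranges of the length and of the shifts are best possible. The untwisted case contains the upper and lower bounds of Durkan, Karak and Mahatab. These results follow from a general comparison with a random Euler product, which also gives the exact order of joint large deviations.
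\end{abstract}
\maketitle

\section{Introduction}

Moments of an $L$-function on the critical line describe how often it is large, and their twists by Dirichlet polynomials are the basic input for mollification and amplification. On the Riemann Hypothesis (RH), Harper \cite{Harper}, refining work of Soundararajan \cite{Sound}, proved that
\[
\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt\ll_k T(\log T)^{k^2}\qquad(k>0).
\]
The reverse inequality needs no hypothesis \cite{RS,HS}. Shifted versions were obtained by Chandee \cite{Chandee}, by Ng, Shen and Wong \cite{NSW}, and by Curran \cite{Curran}.

Let $K$ be a number field of degree $d_K$ and discriminant $D_K$. For $\Re s>1$ write
\[
\zeta_K(s)=\sum_n\frac{r_K(n)}{n^s},\qquad -\frac{\zeta_K'}{\zeta_K}(s)=\sum_n\frac{\Lambda_K(n)}{n^s},
\]
so that $0\le\Lambda_K(n)\le d_K\Lambda(n)$ and $\Lambda_K(p)=r_K(p)\log p$. Moment conjectures for $\zeta_K$ are discussed by Heap \cite{Heap}. Under the Generalised Riemann Hypothesis (GRH), Milinovich and Turnage-Butterbaugh \cite{MT} proved nearly sharp upper bounds for Galois fields, and Hagen \cite{Hagen} proved sharp ones for solvable Galois fields. Recent unconditional results appear in \cite{GKT,Hagen2}.

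The closest earlier work is that of Durkan, Karak and Mahatab. Given fields $K_1,\dots,K_r$, write $K_i\otimes_\Q K_j$ as a product of $\rho_{ij}$ number fields, and let $\mathcal Z_{ij}$ be the product of their zeta functions. (In \cite{DKM1} these fields are indexed by double cosets.) For a single field $K$ write $\rho_K=\rho_{11}$. Put
\[
B(T,\mathbf b,\mathbf a)=\prod_{i,j=1}^r\Big|\mathcal Z_{ij}\Big(1+\frac1{\log T}+i(b_i-b_j)\Big)\Big|^{a_ia_j/4}.
\]
For fixed fields, fixed $a_j>0$ and $|b_j|\le T/2$, and assuming GRH for the compositum of the Galois closures, they proved
\begin{equation}\label{eq:DKM}
\int_T^{2T}\prod_{j=1}^r|\zeta_{K_j}(\tfrac12+i(t+b_j))|^{a_j}\,dt\asymp TB(T,\mathbf b,\mathbf a).
\end{equation}
The upper bound is \cite[Theorem 1.1]{DKM1}, and the lower bound is \cite[Theorem 1]{DKM2}.

In this paper we insert into \eqref{eq:DKM} an arbitrary Dirichlet polynomial of length $T^\theta$. Twisted moments of this kind have been evaluated for special exponents. Examples are the second moment of $\zeta$ for $\theta<17/33$ \cite{BCH,BCR}, the fourth moment for $\theta<1/4$ \cite{HY,BBLR}, and the second moment for a quadratic field for $\theta<1/11$ \cite{Heap2}. We obtain the order of magnitude for all fields, all positive exponents and all $\theta<1$.

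Let $X(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle. Extend $X$ to a homomorphism on the positive rationals, and set
\[
\zeta_K(s,X)=\prod_{p\le T}\prod_{\mathfrak p\mid p}\Big(1-\frac{X(N\mathfrak p)}{N\mathfrak p^{\,s}}\Big)^{-1}.
\]
Fix an integer $r\ge1$ and real numbers $M\ge2$ and $0<\theta<1$. A pair $(K,b)$ with $b\in\mathbb R$ is \emph{admissible} if GRH holds for $\zeta_K$ and
\[
|D_K|^{1/d_K}\le T^M,\qquad T/2\le|t+b|\le T^M\quad\text{for all }t\in[T,2T].
\]
For fields $K_1,\dots,K_r$ and positive numbers $a_1,\dots,a_r$, put
\[
\kappa=\sum_{j=1}^ra_jd_{K_j},\qquad \Delta=\kappa\log\Big(2+\frac1\kappa\Big)+\frac1{\log T}.
\]

\begin{thm}\label{thm:main}
Let $T\ge T_0(r,M,\theta)$, let $(K_1,b_1),\dots,(K_r,b_r)$ be admissible, and suppose that $\kappa\le M$. For arbitrary complex numbers $\alpha(n)$, let
\[
A(t)=\sum_{n\le T^\theta}\alpha(n)n^{-it},\qquad A(X)=\sum_{n\le T^\theta}\alpha(n)X(n).
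\]
Then
\begin{multline*}
\frac1T\int_T^{2T}\prod_{j=1}^r|\zeta_{K_j}(\tfrac12+i(t+b_j))|^{a_j}\,|A(t)|^2\,dt\\
=e^{O(\Delta)}\,\E\Big[\prod_{j=1}^r|\zeta_{K_j}(\tfrac12+ib_j,X)|^{a_j}\,|A(X)|^2\Big].
\end{multline*}
The implied constant depends only on $r$, $M$ and $\theta$.
\end{thm}

Since $\Delta\ll1$, the mean value and the expectation always have the same order of magnitude. Their ratio tends to $1$ if $\kappa\to0$, however slowly, as $T\to\infty$. GRH is assumed only for the functions in the integral. Proofs of GRH for all Dedekind zeta functions have recently been announced (see \cite{Liu} and its references). We do not use them; granting them, all our results are unconditional.

Theorem \ref{thm:main} is a special case of a statement about the joint distribution. Let $\cL(t)$ and $\cL(X)$ be the vectors in $\mathbb C^r$ with components $\log\zeta_{K_j}(\frac12+i(t+b_j))$ and $\log\zeta_{K_j}(\frac12+ib_j,X)$. Here the logarithms are continued horizontally from $+\infty$. The \emph{height} of a positive rational $m/n$ in lowest terms is $H(m/n)=mn$.

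\begin{thm}\label{thm:comparison}
Let $T$, $K_j$, $b_j$ and $a_j$ be as in Theorem \ref{thm:main}. Let $\Psi:\mathbb C^r\to(0,\infty)$ be non-decreasing in the real part of each variable, and suppose that
\[
|\log\Psi(\mathbf z)-\log\Psi(\mathbf w)|\le\sum_{j=1}^ra_j|z_j-w_j|\qquad(\mathbf z,\mathbf w\in\mathbb C^r).
\]
Let $A(t)=\sum_q\alpha(q)q^{-it}$ and $A(X)=\sum_q\alpha(q)X(q)$, where $q$ runs over the positive rationals of height at most $T^\theta$. Then
\[
\frac1T\int_T^{2T}\Psi(\cL(t))\,|A(t)|^2\,dt=e^{O(\Delta)}\,\E\big[\Psi(\cL(X))\,|A(X)|^2\big],
\]
with an implied constant depending only on $r$, $M$ and $\theta$.
\end{thm}

Theorem \ref{thm:main} is the case $\Psi(\mathbf z)=\exp(\sum_ja_j\Re z_j)$. Monotonicity cannot simply be dropped, since $|\zeta_K|^{-1}$ is not integrable near a zero. We do not obtain an asymptotic formula for fixed exponents, a problem which includes the sixth moment of $\zeta$.

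We first take $A=1$. We use the following unconditional estimate \cite[Lemma 2.10]{DKM1}: for fixed fields, uniformly for $x\ge3$ and real $v$,
\begin{equation}\label{eq:primes}
\sum_{p\le x}\frac{r_{K_i}(p)r_{K_j}(p)\cos(v\log p)}p=\log\Big|\mathcal Z_{ij}\Big(1+\frac1{\log x}+iv\Big)\Big|+O(1).
\end{equation}
For $v=0$ the right side is $\rho_{ij}\log\log x+O(1)$.

\begin{cor}\label{cor:untwisted}
Under the hypotheses of Theorem \ref{thm:main},
\[
\frac1T\int_T^{2T}\prod_{j=1}^r|\zeta_{K_j}(\tfrac12+i(t+b_j))|^{a_j}dt=\exp\bigg(\sum_{p\le T}\frac1{4p}\Big|\sum_{j=1}^r\frac{a_jr_{K_j}(p)}{p^{ib_j}}\Big|^2+O_{r,M}(\Delta)\bigg).
\]
For fixed fields this equals $B(T,\mathbf b,\mathbf a)e^{O(\Delta)}$, with a constant depending also on the fields. In particular, if $K$ is fixed, GRH holds for $\zeta_K$, and $k=k(T)\to0^+$, then
\[
\int_T^{2T}|\zeta_K(\tfrac12+it)|^{2k}\,dt\sim T(\log T)^{\rho_Kk^2}.
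\]
\end{cor}

\begin{proof}
Write $\Re\cL(X)=\sum_{p\le T}\mathbf G_p$, where $\mathbf G_p$ comes from the Euler factors at $p$. The variables $g_p=\mathbf a\cdot\mathbf G_p$ are independent, have mean zero, and satisfy
\[
g_p\ll\frac\kappa{\sqrt p},\qquad \E g_p^2=\frac1{2p}\Big|\sum_j\frac{a_jr_{K_j}(p)}{p^{ib_j}}\Big|^2+O\Big(\frac{\kappa^2}{p^2}\Big).
\]
Thus $\log\E e^{g_p}=\frac12\E g_p^2+O(\kappa^3p^{-3/2})$. Sum over $p$ and apply Theorem \ref{thm:main}, noting that $\kappa^2\ll\Delta$. The other assertions follow on expanding the square and using \eqref{eq:primes}.
\end{proof}

This contains both halves of \eqref{eq:DKM}. Taking all shifts equal to $U-T$ also covers the short intervals $[U,U+T]$ with $U^\eps\le T\le U$. For a general twist, the expectation is an explicit quadratic form, which we record for one field.

\begin{cor}\label{cor:gcd}
Fix $K$, $k>0$ and $0<\theta<1$, and assume GRH for $\zeta_K$. Write $\zeta_K(s)^k=\sum c(n)n^{-s}$, and let $\mathfrak g$ be the multiplicative function with
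\[
\mathfrak g(p^e)=\sum_{l\ge0}\frac{c(p^l)c(p^{l+e})}{p^l}\Big/\sum_{l\ge0}\frac{c(p^l)^2}{p^l}.
\]
For large $T$, uniformly in the complex numbers $\alpha(n)$,
\begin{multline*}
\int_T^{2T}|\zeta_K(\tfrac12+it)|^{2k}\Big|\sum_{n\le T^\theta}\frac{\alpha(n)}{n^{1/2+it}}\Big|^2dt\\
\asymp T(\log T)^{\rho_Kk^2}\sum_{m,n\le T^\theta}\frac{\alpha(m)\overline{\alpha(n)}}{[m,n]}\,\mathfrak g\Big(\frac{mn}{(m,n)^2}\Big).
\end{multline*}
\end{cor}

\begin{proof}
The factor of $\zeta_K(\frac12,X)^k$ at $p$ is $\sum_lc(p^l)p^{-l/2}X(p)^l$. Let $m,n\le T$ and $h=mn/(m,n)^2$. By independence,
\[
\E\big[|\zeta_K(\tfrac12,X)|^{2k}X(m/n)\big]=\frac{\mathfrak g(h)}{\sqrt h}\,\E|\zeta_K(\tfrac12,X)|^{2k}.
\]
The last expectation is $\asymp(\log T)^{\rho_Kk^2}$ by the preceding proof, and $\sqrt{mnh}=[m,n]$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Joint large deviations of Dedekind zeta functions}
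For $\zeta$ itself, bounds of Gaussian order for large deviations are proved in \cite{AB,ABR,AC}. Radziwi{\l}{\l} \cite{Rad} conjectured that the Gaussian asymptotic persists up to $o(\sqrt{\log\log T})$ standard deviations, and a proof is given in \cite{CLT}. Joint tails of $L$-functions were studied by Inoue and Li \cite{IL}. Theorem \ref{thm:comparison} gives the following for several Dedekind zeta functions.

\begin{cor}\label{cor:tails}
Fix $K_1,\dots,K_r$, assume GRH for each $\zeta_{K_j}$, and suppose that $\Sigma=(\rho_{ij})$ is invertible. Let $\mathbf a=\mathbf a(T)\in(0,\infty)^r$ be bounded, with $a_j\sqrt{\log\log T}\to\infty$ for each $j$. Put $\mathbf V=\frac12(\log\log T)\Sigma\mathbf a$. Then, as $T\to\infty$,
\begin{multline*}
\frac1T\operatorname{meas}\big\{t\in[T,2T]:\log|\zeta_{K_j}(\tfrac12+it)|\ge V_j\text{ for all }j\big\}\\
\asymp\frac{(\log T)^{-\mathbf a\cdot\Sigma\mathbf a/4}}{a_1\cdots a_r\,(\pi\log\log T)^{r/2}\sqrt{\det\Sigma}}.
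\end{multline*}
If also $\mathbf a\to\mathbf0$, then $\asymp$ may be replaced by $\sim$.
\end{cor}

For $r=1$ and $V_1=V(\frac12\rho_K\log\log T)^{1/2}$, the right side is $e^{-V^2/2}/(V\sqrt{2\pi})$. This gains a factor $V$ over \cite[Corollary 1.6]{DKM1} and supplies the lower bound. For $r\ge2$ the exponent involves the off-diagonal entries $\rho_{ij}\ge1$. It therefore differs from the exponent stated in \cite[Corollary 5]{DKM2}, which is that of independent variables.

\begin{proof}
Let $W$ be the right side, let $\ell=\frac12\log\log T$, and let $\mathbf G=\Re\cL(X)=\sum_p\mathbf G_p$, with all shifts zero. By \eqref{eq:primes} and invertibility, $\Sigma$ is positive definite. We write $|\cdot|$ for the maximum norm. For $\mathbf z\in\mathbb C^r$ with $|z_j|\le c\sqrt p$, where $c$ is small, Taylor expansion gives
\begin{equation}\label{eq:local}
\E e^{\mathbf z\cdot\mathbf G_p}=\exp\Big(\frac1{4p}\Big(\sum_jz_jr_{K_j}(p)\Big)^2+O\Big(\frac{|\mathbf z|^2+|\mathbf z|^3}{p^{3/2}}\Big)\Big).
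\end{equation}
By \eqref{eq:primes}, the entire function $\Phi(\mathbf z)=e^{-\ell\,\mathbf z\cdot\Sigma\mathbf z/2}\,\E e^{\mathbf z\cdot\mathbf G}$ is therefore bounded on compact sets, uniformly in $T$, and so are its derivatives. The proof of Corollary \ref{cor:untwisted} gives $\Phi(\mathbf a)=e^{O(|\mathbf a|^2)}$. Using \eqref{eq:local} for $p>\ell^{6r}$, and the triangle inequality for the smaller primes, we also get
\begin{equation}\label{eq:decay}
|\E e^{(\mathbf a+i\mathbf v)\cdot\mathbf G}|\ll e^{-c\ell|\mathbf v|^2}\,\E e^{\mathbf a\cdot\mathbf G}\qquad(\mathbf v\in\mathbb R^r,\ 1\le|\mathbf v|\le\ell^r).
\end{equation}

Let $2|\mathbf a|\le\lambda\ll1$ and $0\le y=o(\sqrt\ell)$, and put
\[
\Psi_y(\mathbf x)=\prod_j\min\{1,e^{\lambda(x_j-V_j-y)}\},\qquad k(\mathbf z)=\prod_j\frac{\lambda e^{-yz_j}}{z_j(\lambda-z_j)}.
\]
Since $\mathbf V=\ell\Sigma\mathbf a$, Laplace inversion gives
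\[
\E\Psi_y(\mathbf G)=\frac{e^{-\ell\,\mathbf a\cdot\Sigma\mathbf a/2}}{(2\pi)^r}\int_{\mathbb R^r}e^{-\ell\,\mathbf v\cdot\Sigma\mathbf v/2}\,\Phi(\mathbf a+i\mathbf v)\,k(\mathbf a+i\mathbf v)\,d\mathbf v.
\]
The integrand is always $O(|k(\mathbf a+i\mathbf v)|)$, so the range $|\mathbf v|>\ell^r$ contributes $O(k(\mathbf a)\ell^{-r}(\log\ell)^{r-1})$ to the integral. Also $|k(\mathbf a+i\mathbf v)|\le k(\mathbf a)$, so by \eqref{eq:decay} the range $1\le|\mathbf v|\le\ell^r$ contributes $O(k(\mathbf a)e^{-c\ell})$. In the remaining range, rescale $\mathbf v$ by $\sqrt\ell$ and use dominated convergence. This yields
\begin{equation}\label{eq:smoothed}
\E\Psi_y(\mathbf G)\sim W\,\Phi(\mathbf a)\prod_j\frac{\lambda e^{-ya_j}}{\lambda-a_j}.
\end{equation}

Theorem \ref{thm:comparison} applies to $\Psi_y(\Re\mathbf z)$ with $\kappa\asymp\lambda$, and pointwise
\[
\Psi_y-e^{-\lambda y}\Psi_0\le\one_{\{x_j\ge V_j\text{ for all }j\}}\le\Psi_0 .
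\]
For the first assertion, take $\lambda=1+2\sum_ja_j$ and let $y$ be a large constant in \eqref{eq:smoothed}. For the second, take $\lambda=|\mathbf a|^{1/3}$ and $y=|\mathbf a|^{-2/3}$.
\end{proof}

\subsection{Sharpness of the ranges}
The next result shows that Theorem \ref{thm:main} fails if $\theta$ tends to $1$, or if the shifts grow faster than every power of $T$.

\begin{prop}\label{prop:sharp}
Assume RH and take $r=1$, $K_1=\Q$ and $a_1=2$. Let $\mathcal R$ be the ratio of the mean value to the expectation in Theorem \ref{thm:main}. The following hold for $T$ large in terms of $\theta$ and $M$, with absolute implied constants.
\begin{enumerate}
\item If $3/4\le\theta<1$ and $b_1=0$, there is an $A$ of length $T^\theta$ with $\mathcal R\ll1-\theta$.
\item If $A=1$, there is an admissible shift with $\mathcal R\gg M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_Z(t)=\sum_{Z/2<n\le Z}n^{-1/2-it}$. Here $\mathfrak g=1$, so the proof of Corollary \ref{cor:gcd} gives, for large $Z\le T$,
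\begin{equation}\label{eq:AZ}
\E|\zeta(\tfrac12,X)A_Z(X)|^2\asymp\log T\sum_{Z/2<m,n\le Z}\frac1{[m,n]}\asymp\log T\log Z.
\end{equation}
Take $A=A_N$ with $N=T^\theta$. The approximate functional equation \cite[(4.12.4)]{Tit} states that $\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O(1)$ for $s=\frac12+it$, $2\pi xy=t$ and $x,y\ge1$, where $|\chi(s)|=1$. Subtracting the cases $x=N$ and $x=N/2$ gives, for integers $h\ge2$,
\[
|A_N(t)|=|A_h(t)|+O(1)\qquad(\pi Nh\le t<\pi N(h+1)).
\]
Those intervals which meet $[T,2T]$ have $h\asymp T^{1-\theta}$. On each of them apply Theorem \ref{thm:main}, with $(\pi N,2,\frac12)$ in place of $(T,M,\theta)$ and with shift $\pi N(h-1)$. By \eqref{eq:AZ}, the mean of $|\zeta A_N|^2$ is $\ll(1-\theta)\log^2T$, while the expectation is $\asymp\log^2T$. This proves (1).

The mean of $|\zeta(\frac12+it)|^2$ over $[T^M/3,2T^M/3]$ is $\sim M\log T$, so it is $\gg M\log T$ on some subinterval of length $T$. The expectation is $\asymp\log T$, and (2) follows.
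\end{proof}

\subsection*{Overview of the proof}
As in Harper's method \cite{Harper}, we approximate $\cL$ by Dirichlet polynomials of increasing length and classify points by the first scale at which the increment is large. That method relies on the independence of disjoint sets of primes, which an arbitrary weight $|A|^2$ destroys.

We replace independence by Lemma \ref{lem:multiplier}. It says that multiplication by an increment of length $T^{1/u}$ enlarges the $L^2$ norm of \emph{any} polynomial of height at most $T$ by a factor $O(\sqrt u)$. The exceptional sets are therefore small under every weight $|F|^2$ of suitable height. Prime powers need no separate treatment, and this is why no Galois closure enters.

On the good set, we approximate $\sqrt\Psi$ by a short polynomial $R$ with small relative error. Both sides of Theorem \ref{thm:comparison} are then compared with $\E|RA|^2$. The singular contribution of the zeros can only lower $\Re\cL(t)$, which gives the upper bound. Its mean under the weight $|RA|^2$ is controlled, which gives the lower bound by Jensen's inequality.

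\section{Preliminary tools}

From now on, implied constants may depend on $r$, $M$ and $\theta$. A \emph{polynomial of height at most $N$} is a function
\[
F(X)=\sum_{H(q)\le N}\beta(q)X(q),\qquad\text{with norm}\qquad\|F\|^2=\E|F|^2=\sum_q|\beta(q)|^2.
\]
Heights are submultiplicative and are preserved by complex conjugation. We identify a real number $t$ with the point $X(p)=p^{-it}$ when evaluating polynomials, and we write $\E_T$ for the mean over $t\in[T,2T]$.

\begin{lem}\label{lem:mean}
If $F$ has height at most $N$, then $\E_T|F|^2=(1+O(N/T))\|F\|^2$.
\end{lem}

\begin{proof}
The quotient of two distinct rationals of height at most $N$ is $m/n$ with $m\ne n$ and $mn\le N^2$. Hence $\min(m,n)\le N$ and $|\log(m/n)|\ge1/(2N)$. Now use the theorem of Montgomery and Vaughan \cite{MV}: if real numbers $\lambda_q$ are $\delta$-separated, then the integral of $|\sum\beta(q)e^{i\lambda_qt}|^2$ over an interval of length $T$ is $(T+O(1/\delta))\sum|\beta(q)|^2$.
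\end{proof}

For $x\ge2$, a finite sum $S=\sum_{n\ge2}s(n)X(n)$ has \emph{scale $x$} if
\[
s(n)\ll\frac{\Lambda(n)}{\sqrt n\,\log(nx)}.
\]
The next proof combines the Cauchy--Schwarz inequality with $\sum_{n\mid m}\Lambda(n)=\log m$. This device is familiar from work on gaps between zeros and on resonators; see \cite{CGG,Sound2}.

\begin{lem}\label{lem:multiplier}
If $S$ has scale $x$, and both $F$ and $SF$ have height at most $N$, then
\[
\|SF\|^2\ll\frac{\log N}{\log x}\,\|F\|^2.
\]
\end{lem}

\begin{proof}
Throughout, $n$ runs over prime powers. Mertens' estimate in the ranges $x^l<n\le x^{l+1}$ gives
\[
\Omega:=\sum_n\frac{|s(n)|^2}{\Lambda(n)}\ll\sum_n\frac{\Lambda(n)}{n\log^2(nx)}\ll\frac1{\log x}.
\]
Let $\beta$ and $\beta'$ be the coefficients of $F$ and $SF$. Then
\[
\|SF\|^2\le\sum_{q,n}|s(n)\beta(q)\beta'(qn)|.
\]
If $n=p^e$, then $|v_p(q)|+|v_p(qn)|\ge e$, so $n$ divides $H(q)^2$ or $H(qn)^2$. The terms of the first kind contribute at most
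\[
\Big(\sum_q|\beta(q)|^2\sum_{n\mid H(q)^2}\Lambda(n)\Big)^{1/2}\Big(\sum_n\frac{|s(n)|^2}{\Lambda(n)}\sum_q|\beta'(qn)|^2\Big)^{1/2},
\]
which is at most $(2\Omega\log N)^{1/2}\|F\|\,\|SF\|$. The terms of the second kind obey the same bound, with the roles of $\beta$ and $\beta'$ exchanged. Thus $\|SF\|^2\le8\Omega(\log N)\|F\|^2$.
\end{proof}

\subsection{Polynomial approximation with small relative error}
The following lemma takes the place of the truncated exponential series. Its kernel is a periodic analogue of a product used by Ingham \cite{Ingham}.

\begin{lem}\label{lem:kernel}
Let $g$ be a positive function on a finite-dimensional box $\prod_v[-V_v,V_v]$ such that $|\log g(\mathbf y)-\log g(\mathbf y')|\le\kappa\sum_v|y_v-y_v'|$. Let $n_v\ge10\kappa V_v$ be positive integers. There is a real polynomial $R$, of degree at most $n_v(1+\log n_v)$ in $y_v$, such that on the box
\[
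R=g\,\exp\Big(O\Big(\kappa\sum_vV_v/n_v\Big)\Big).
\]
The implied constant is absolute.
\end{lem}

\begin{proof}
For $n\ge1$ put $m_l=\lceil n/l\rceil$ and
\[
\Pi_n(\phi)=\prod_{l=1}^n\Big(\frac{\sin(m_l\phi/2)}{m_l\sin(\phi/2)}\Big)^2.
\]
This is an even, non-negative trigonometric polynomial of degree $\sum(m_l-1)\le n(1+\log n)$. For $|\phi|\le\pi$, the $l$th factor is at most $\min\{1,(\pi/m_l\phi)^2\}$, and so at most $e^{-2}$ when $l\le n|\phi|/(e\pi)$. Hence $\Pi_n(\phi)\ll e^{-n|\phi|/5}$. The $l$th factor is also at least $1-m_l^2\phi^2/12$, and $\sum m_l^2\le7n^2$. Hence $\Pi_n(\phi)\ge5/12$ for $|\phi|\le1/n$.

The probability density $k_n$ on $[-\pi,\pi]$ proportional to $\Pi_n$ therefore satisfies $k_n(\phi)\ll ne^{-n|\phi|/5}$. For $0\le\lambda\le n/10$ it follows that
\[
\int e^{\lambda|\phi|}k_n\le1+\lambda\int|\phi|e^{\lambda|\phi|}k_n\le1+O(\lambda/n),\qquad \int e^{-\lambda|\phi|}k_n\ge\Big(\int e^{\lambda|\phi|}k_n\Big)^{-1}.
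\]
Convolve $g((V_v\cos\phi_v)_v)$ with $\prod_vk_{n_v}(\phi_v)$. The result is a trigonometric polynomial which is even in each variable. It is thus a polynomial of the required degrees in $y_v=V_v\cos\phi_v$. Translation by $(\psi_v)$ changes $\log g((V_v\cos\phi_v)_v)$ by at most $\kappa\sum V_v|\psi_v|$. The two displayed bounds, with $\lambda=\kappa V_v$, finish the proof.
\end{proof}

\subsection{A conditional formula for $\log\zeta_K$}
Let $(K,b)$ be admissible and let $d=d_K$. For $2\le x\le T$ put
\[
u=\frac{\log T}{\log x},\qquad\delta=\frac4{\log x},\qquad w_x(n)=n^{-\delta}\min\Big\{1,\frac{2\log^+(x/n)}{\log x}\Big\}.
\]
Considering $n\le\sqrt x$ and $n>\sqrt x$ separately, we see that
\begin{equation}\label{eq:weight}
0\le1-w_x(n)\ll\frac{\log n}{\log(nx)}\qquad(n\ge2).
\end{equation}
Define the polynomials
\[
Q_x=\frac1d\sum_{2\le n\le x}\frac{\Lambda_K(n)w_x(n)}{n^{1/2+ib}\log n}X(n),\qquad S_x=\frac1d\sum_{2\le n\le x}\frac{\Lambda_K(n)w_x(n)}{n^{1/2+ib}\log x}X(n).
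\]
Note that $S_x$ has scale $x$ and that $Q_2=S_2=0$. Let $\frac12+i\gamma$ run over the non-trivial zeros of $\zeta_K$, with multiplicity, and set
\[
Y_x(t)=\frac1{2d}\sum_\gamma\log\Big(1+\frac{\delta^2}{(t+b-\gamma)^2}\Big),\qquad\eta_x(t)=\frac1d\sum_\gamma\frac{\delta^2}{\delta^2+(t+b-\gamma)^2}.
\]
The next lemma is essentially Selberg's \cite{Selberg}. We give the proof to exhibit the uniformity in $K$.

\begin{lem}\label{lem:selberg}
For $t\in[T,2T]$ we have $\eta_x(t)\ll u+|S_x(t)|$. If $t+b$ is not one of the ordinates $\gamma$, then
\[
\frac1d\log\zeta_K(\tfrac12+i(t+b))=Q_x(t)-Y_x(t)+O(u+|S_x(t)|).
\]
\end{lem}

\begin{proof}
Put $\tau=t+b$, $s=\sigma+i\tau$ and $s_0=\frac12+\delta+i\tau$, and note that $\delta<6$. Let $\xi$ be the completed zeta function of $K$, multiplied by $s(s-1)$. By admissibility and Stirling's formula,
\begin{equation}\label{eq:stirling}
\frac{\xi'}{\xi}(s)=\frac{\zeta_K'}{\zeta_K}(s)+O(d\log T)\qquad(\tfrac12\le\sigma\le7).
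\end{equation}
Integrate $-\frac{\zeta_K'}{\zeta_K}(s+z)(x^z-x^{z/2})z^{-2}$ along $\Re z=2$ and move the contour to the left. This gives Selberg's identity
\[
-\frac{\zeta_K'}{\zeta_K}(s)=\sum_{n\le x}\frac{\Lambda_K(n)w_x(n)}{n^{s-\delta}}+\frac\delta2\sum_\rho\frac{x^{\rho-s}-x^{(\rho-s)/2}}{(\rho-s)^2}-\frac\delta2\,\frac{x^{1-s}-x^{(1-s)/2}}{(1-s)^2},
\]
where $\rho$ runs over all zeros of $\zeta_K$. The trivial zeros are non-positive integers and have multiplicity at most $d$. Also $x^{1/2}\ll\tau^2$. Hence, for $\sigma\ge\frac12+\delta$,
\begin{equation}\label{eq:explicit}
\Big|\frac{\zeta_K'}{\zeta_K}(s)+\sum_{n\le x}\frac{\Lambda_K(n)w_x(n)}{n^{s-\delta}}\Big|\le d\,x^{-(\sigma-1/2)/2}\Big(\frac{\eta_x}\delta+O(1)\Big).
\end{equation}
At $s=s_0$ this yields $\frac\delta d|\frac{\zeta_K'}{\zeta_K}(s_0)|\le4|S_x|+e^{-2}\eta_x+O(1)$. The Hadamard product gives $\eta_x=\frac\delta d\Re\frac{\xi'}\xi(s_0)$. Combining these facts with \eqref{eq:stirling}, we obtain
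\begin{equation}\label{eq:eta}
\eta_x+\frac\delta d\Big|\frac{\zeta_K'}{\zeta_K}(s_0)\Big|\ll u+|S_x|.
\end{equation}

Integrating \eqref{eq:explicit} over $\sigma\ge\frac12+\delta$ gives $d^{-1}\log\zeta_K(s_0)=Q_x+O(\eta_x+1)$. By \eqref{eq:stirling},
\[
\log\zeta_K(\tfrac12+i\tau)-\log\zeta_K(s_0)=-\delta\frac{\zeta_K'}{\zeta_K}(s_0)+\int_{1/2}^{1/2+\delta}\Big(\frac{\xi'}\xi(s_0)-\frac{\xi'}\xi(s)\Big)d\sigma+O(du).
\]
Expand the integrand in partial fractions. A zero with $v=\tau-\gamma$ contributes
\[
-\frac12\log\Big(1+\frac{\delta^2}{v^2}\Big)+\frac{\delta^2}{\delta^2+v^2}+i\Big(\arctan\frac\delta v-\frac{\delta v}{\delta^2+v^2}\Big).
\]
The imaginary part is $\ll\min\{1,|\delta/v|^3\}\ll\delta^2/(\delta^2+v^2)$. So the integral equals $-dY_x+O(d\eta_x)$, and \eqref{eq:eta} completes the proof.
\end{proof}

\begin{lem}\label{lem:zeros}
If $F$ has height at most $T/x$, then $\E_T[Y_x|F|^2]\ll u\log(2u)\,\|F\|^2$.
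\end{lem}

\begin{proof}
Cut $[T,2T]$ into intervals $I$ of a common length $h$ with $\frac12\le h\log T\le1$. Then $4u\le\delta/h\le8u$. For every $t_0\in I$ and every $\gamma$,
\[
\frac1h\int_I\log\Big(1+\frac{\delta^2}{(t+b-\gamma)^2}\Big)dt\ll\log(2u)\,\frac{\delta^2}{\delta^2+(t_0+b-\gamma)^2}.
\]
Indeed, the left side is always $\ll\log(\delta/h)$, which suffices if $|t_0+b-\gamma|\le2\delta$. Otherwise we use $\log(1+y)\le y$. Summing over $\gamma$ gives $\int_IY_x\ll h\log(2u)\min_I\eta_x$. With $F'=dF/dt$, we also have
\[
\max_I|F|^2\le\frac1h\int_I|F|^2+2\int_I|FF'|\le\frac1h\int_I\big(2|F|^2+|hF'|^2\big).
\]
Multiply these bounds and sum over $I$. Lemma \ref{lem:selberg} gives $\eta_x\ll u+|S_x|^2$, so
\[
\E_T[Y_x|F|^2]\ll\log(2u)\,\E_T\big[(u+|S_x|^2)(|F|^2+|hF'|^2)\big].
\]
The polynomial $hF'$ has height at most $T/x$, and $\|hF'\|\le\|F\|$ because $|\log q|\le\log H(q)$. The result now follows from Lemmas \ref{lem:mean} and \ref{lem:multiplier}.
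\end{proof}

\section{Setup and proof of Theorem \ref{thm:comparison}}

We may assume that $A\ne0$. Put $\eps=(1-\theta)/3$ and
\[
f(\mathbf z)=\Psi(d_{K_1}z_1,\dots,d_{K_r}z_r)^{1/2}.
\]
Let $\mathbf L$ be obtained from $\cL$ by dividing each component by the degree of its field, so that $\Psi(\cL)=f(\mathbf L)^2$. The symbol $\M$ stands for either of the means $\E_T$ and $\E$. Under the first, $\mathbf L$ means $\mathbf L(t)$; under the second, it means $\mathbf L(X)$. In the maximum norm,
\begin{equation}\label{eq:lip}
|\log f(\mathbf z)-\log f(\mathbf w)|\le\kappa|\mathbf z-\mathbf w|.
\end{equation}
Below, $\kappa$ enters only through \eqref{eq:lip} and the bound $\kappa\le M$. We may therefore replace it by $\max\{\kappa,(\log T)^{-2}\}$, which changes $\Delta$ by a bounded factor.

Define $U$ by
\[
U\log U=C_0\log(2+1/\kappa),
\]
where $C_0$ is sufficiently large in terms of $r$, $M$ and $\theta$. Thus $U$ is large, and $U\ll_{C_0}\log\log T$. For $j\ge0$ let
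\[
x_j=2^{2^j},\qquad u_j=\frac{\log T}{\log x_j},\qquad\omega_j=u_j^{-\eps u_j/4}.
\]
Let $J$ be the index with $U\le u_J<2U$. Since $u_{j-1}=2u_j$, a large choice of $C_0$ ensures that
\begin{equation}\label{eq:sum}
\sum_{j=1}^J\omega_j\le\sum_{j=1}^Ju_j^{-\eps u_j/10}\le2U^{-\eps U/10}\le\min\{\kappa,\tfrac14\}.
\end{equation}

Let $\mathbf Q_j$, $\mathbf S_j$ and $\mathbf Y_j$ be the vectors whose components are $Q_{x_j}$, $S_{x_j}$ and $Y_{x_j}$ for the $r$ given pairs. For $j\ge1$ put $\mathbf D_j=\mathbf Q_j-\mathbf Q_{j-1}$. By \eqref{eq:weight}, the components of $\mathbf D_j$, like those of $\mathbf S_j$, have scale $x_j$ and height at most $x_j$. Define
\[
\cB_j=\big\{X:\max(|\mathbf D_j|,|\mathbf S_j|)>u_j^{3/4}\big\},\qquad\cG_j=\big\{X:X\notin\cB_1\cup\dots\cup\cB_j\big\},
\]
so that $\cG_0$ is the whole space. The good set $\cG_J$ and the exceptional sets $\cG_{j-1}\cap\cB_j$, for $1\le j\le J$, partition the probability space. Through $X(p)=p^{-it}$ they also partition $[T,2T]$.

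The following four lemmas are proved in Section \ref{sec:lemmas}. The implied constants in Lemmas \ref{lem:approx} and \ref{lem:exceptional} do not depend on $C_0$.

\begin{lem}\label{lem:bad}
If $F$ has height at most $T^{1-2\eps}$ and $1\le j\le J$, then
\[
\M[|F|^2\one_{\cB_j}]\le\omega_j\|F\|^2.
\]
\end{lem}

\begin{lem}\label{lem:approx}
There are polynomials $F_0,\dots,F_J$ of height at most $T^{1-2\eps}$ such that
\[
F_j=e^{O(\kappa)}f(\mathbf Q_j)A\quad\text{on }\cG_j,\qquad\text{and}\qquad\|F_j\|\le e^{O(u_j)}\|F_J\|.
\]
\end{lem}

\begin{lem}\label{lem:exceptional}
For $1\le j\le J$,
\[
\M\big[f(\mathbf L)^2|A|^2\one_{\cG_{j-1}\cap\cB_j}\big]\le e^{O(u_j)}\omega_j^{1/2}\|F_J\|^2.
\]
\end{lem}

\begin{lem}\label{lem:good}
We have $\M\big[f(\mathbf L)^2|A|^2\one_{\cG_J}\big]=e^{O(\Delta)}\|F_J\|^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Since $u_j\ge U$ is large, the factor $e^{O(u_j)}\omega_j^{1/2}$ in Lemma \ref{lem:exceptional} is at most $u_j^{-\eps u_j/10}$. By \eqref{eq:sum}, the exceptional sets together contribute between $0$ and $\kappa\|F_J\|^2$. Adding Lemma \ref{lem:good}, we obtain
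\[
\M\big[\Psi(\cL)|A|^2\big]=e^{O(\Delta)}\|F_J\|^2
\]
both for $\M=\E_T$ and for $\M=\E$. The polynomial $F_J$ is the same in the two cases, so the theorem follows.
\end{proof}

\section{Proofs of the main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:bad}}
Let $m=\lfloor\eps u_j\rfloor$, and let $S$ be one of the $2r$ components of $\mathbf D_j$ and $\mathbf S_j$. The polynomials $S^lF$ with $l\le m$ have height at most $x_j^mT^{1-2\eps}\le T^{1-\eps}$. Applying Lemma \ref{lem:multiplier} $m$ times gives $\|S^mF\|^2\le(Cu_j)^m\|F\|^2$, with $C$ absolute. By Lemma \ref{lem:mean}, $\M|S^mF|^2\le2\|S^mF\|^2$ for both means. Markov's inequality now gives
\[
\M[|F|^2\one_{\cB_j}]\le4r\,u_j^{-3m/2}(Cu_j)^m\|F\|^2\le4r\,u_j^{-m/3}\|F\|^2\le\omega_j\|F\|^2,
\]
because $u_j\ge U$ is large. \qed

\subsection{Proof of Lemma \ref{lem:approx}}
We have $\mathbf Q_0=\mathbf0$ and $\mathbf Q_j=\mathbf D_1+\dots+\mathbf D_j$. Take $R_0=f(\mathbf0)$. For $j\ge1$, regard $f(\mathbf Q_j)$ as a function of the real and imaginary parts of the components of $\mathbf D_1,\dots,\mathbf D_j$. On $\cG_j$, the $2r$ variables coming from $\mathbf D_l$ have modulus at most $u_l^{3/4}$. For these variables take $V_v=u_l^{3/4}$ and $n_v=\lceil u_l^{4/5}\rceil$. Then $n_v\ge10MV_v$, since $U$ is large.

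By \eqref{eq:lip}, Lemma \ref{lem:kernel} gives a polynomial $R_j$ such that, on $\cG_j$,
\[
R_j=f(\mathbf Q_j)\exp\Big(O\Big(\kappa\sum_{l\le j}u_l^{-1/20}\Big)\Big)=e^{O(\kappa)}f(\mathbf Q_j).
\]
As a polynomial in $X$, the logarithm of its height is
\[
\ll\sum_{l\le j}u_l^{4/5}(\log u_l)\log x_l\ll\frac{\log U}{U^{1/5}}\log T.
\]
This is at most $\eps\log T$ for large $U$. Hence $F_j=R_jA$ has height at most $T^{\theta+\eps}=T^{1-2\eps}$ and has the first property.

By Lemma \ref{lem:bad} and \eqref{eq:sum}, $\|F_j\|^2\le2\,\E[|F_j|^2\one_{\cG_J}]$. On $\cG_J\subset\cG_j$ we have
\[
|\mathbf Q_J-\mathbf Q_j|\le\sum_{j<l\le J}u_l^{3/4}\le u_j.
\]
By \eqref{eq:lip} it follows that $|F_j|\le e^{O(u_j)}|F_J|$ there, which gives the second property. \qed

\subsection{Proof of Lemma \ref{lem:exceptional}}
First let $\M=\E_T$. For $0\le j\le J$ and almost all $t\in\cG_j$, Lemma \ref{lem:selberg} gives $\mathbf L=\mathbf Q_j-\mathbf Y_j+O(u_j)$. (For $j=0$, recall that $\mathbf S_0=\mathbf0$.) The components of $\mathbf Y_j$ are non-negative. Hence \eqref{eq:lip}, the monotonicity of $f$ and Lemma \ref{lem:approx} give
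\begin{equation}\label{eq:tside}
e^{-2\kappa|\mathbf Y_j|-O(\kappa u_j)}|F_j|^2\le f(\mathbf L)^2|A|^2\le e^{O(\kappa u_j)}|F_j|^2\qquad(t\in\cG_j).
\end{equation}
Use the upper bound with index $j-1$, and then Lemmas \ref{lem:bad} and \ref{lem:approx}. The mean in question is at most
\[
e^{O(u_j)}\E_T[|F_{j-1}|^2\one_{\cB_j}]\le e^{O(u_j)}\omega_j\|F_J\|^2.
\]

Now let $\M=\E$. For $0\le j\le J$, let $\mathbf P_j$ be the vector whose component for the pair $(K,b)$ is
\[
P=\frac1{d_K}\sum_{2\le n\le T}\frac{\Lambda_K(n)(1-w_{x_j}(n))}{n^{1/2+ib}\log n}X(n).
\]
The prime powers $p^e>T$ with $p\le T$ contribute $\ll\sum_{p\le T}\min\{p^{-1},T^{-1/2}\}\ll1$ to $\mathbf L(X)$. Thus $\mathbf L(X)=\mathbf Q_j+\mathbf P_j+O(1)$, and on $\cG_j$
\begin{equation}\label{eq:Xside}
e^{-2\kappa|\mathbf P_j|-O(\kappa)}|F_j|^2\le f(\mathbf L)^2|A|^2\le e^{2\kappa|\mathbf P_j|+O(\kappa)}|F_j|^2.
\end{equation}
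By \eqref{eq:weight}, each component $P$ has scale $x_j$. Also $P^mF_j$ has height at most $T^{m+1}$. Induction with Lemma \ref{lem:multiplier} gives
\[
\|P^mF_j\|^2\le(Cu_j)^m(m+1)!\,\|F_j\|^2\qquad(m\ge0).
\]
Summing the exponential series, we get $\E[e^{|P|^2/(4Cu_j)}|F_j|^2]\le2\|F_j\|^2$. Since $4M|P|\le|P|^2/(4Cu_j)+16CM^2u_j$, summing over the components gives
\begin{equation}\label{eq:subgauss}
\E\big[e^{4M|\mathbf P_j|}|F_j|^2\big]\le e^{O(u_j)}\|F_j\|^2.
\end{equation}
By \eqref{eq:Xside} with index $j-1$ and the Cauchy--Schwarz inequality, the mean in question is
\[
\ll\E\big[e^{4M|\mathbf P_{j-1}|}|F_{j-1}|^2\big]^{1/2}\,\E\big[|F_{j-1}|^2\one_{\cB_j}\big]^{1/2}.
\]
The claim follows from \eqref{eq:subgauss} and Lemmas \ref{lem:bad} and \ref{lem:approx}. \qed

\subsection{Proof of Lemma \ref{lem:good}}
Let $\mu=\M[|F_J|^2\one_{\cG_J}]$. Lemmas \ref{lem:mean} and \ref{lem:bad}, together with \eqref{eq:sum}, show that
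\[
\mu=e^{O(\Delta)}\|F_J\|^2\qquad\text{and}\qquad\mu\ge\tfrac12\|F_J\|^2.
\]
For a function $g$, write $\langle g\rangle=\mu^{-1}\M[g|F_J|^2\one_{\cG_J}]$. This is a mean with respect to a probability measure. It remains to show that
\[
\mathcal I:=\mu^{-1}\M\big[f(\mathbf L)^2|A|^2\one_{\cG_J}\big]=e^{O(\Delta)}.
\]
Recall that $u_J<2U$ and $\kappa U\log U\ll\Delta$.

Suppose that $\M=\E_T$. The upper bound in \eqref{eq:tside} gives $\mathcal I\le e^{O(\kappa U)}$. Since $x_J\le T^{1/U}\le T^\eps$, Lemma \ref{lem:zeros} applies to $F_J$ and gives $\langle|\mathbf Y_J|\rangle\ll U\log U$. By the lower bound in \eqref{eq:tside} and Jensen's inequality,
\[
\mathcal I\ge\exp\big(-2\kappa\langle|\mathbf Y_J|\rangle-O(\kappa U)\big)\ge e^{-O(\kappa U\log U)}.
\]

Suppose that $\M=\E$. By H\"older's inequality and \eqref{eq:subgauss},
\[
\big\langle e^{2\kappa|\mathbf P_J|}\big\rangle\le\big\langle e^{4M|\mathbf P_J|}\big\rangle^{\kappa/(2M)}\le e^{O(\kappa U)}.
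\]
Moreover $\langle e^{-2\kappa|\mathbf P_J|}\rangle\ge\langle e^{2\kappa|\mathbf P_J|}\rangle^{-1}$. Hence \eqref{eq:Xside} gives $\mathcal I=e^{O(\kappa U)}$, as required. \qed

\end{document}
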